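\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\ATT}{\mathrm{ATT}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\X}{\mathcal{X}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{\textbf{Difference-in-differences when a ``bad control''\\ also drives treatment}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Between two waves of a panel, a covariate can first influence who is treated and then be changed by the treatment. Existing difference-in-differences methods for bad controls exclude the first channel. We show that the average treatment effect on the treated is nonparametrically identified with both channels present, for covariates that evolve in spells, such as occupation or union status. The extra data needed are the treatment date and the value and start date of one spell per unit. The untreated covariate is Markov, with rates that vary freely over time, and a rank condition holds. The treatment rule needs no model: it can use the unrecorded covariate history and any unobservables that do not forecast the covariate. We show that none of the extra data can be omitted, characterize the distributions the model can generate, and cover staggered adoption. We also derive the semiparametric efficiency bound and a Neyman orthogonal estimator that attains it.
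\end{abstract}

\section{Introduction}

This paper studies difference-in-differences when a time-varying covariate is needed for parallel trends, is changed by the treatment, and also helps to determine who is treated. Consider a worker who is interviewed in 1992, moves to a less secure occupation in 1993, is displaced from it, and holds a third occupation when interviewed in 1994. Controlling for her 1992 occupation misses the move that led to displacement. Controlling for her 1994 occupation conditions on a consequence of displacement. Within one period, occupation is both a confounder and a mediator.

Caetano, Callaway, Payne and Sant'Anna (2026), henceforth CCPS, show that including a bad control and dropping it both lead to bias. They impose parallel trends given the \emph{untreated} value of the control. To recover the distribution of that value for treated units, they assume that it is independent of treatment given pre-treatment variables. This covariate unconfoundedness assumption rules out the worker above, since it says that changes in the control since the last wave are unrelated to selection. CCPS acknowledge that the average treatment effect on the treated ($\ATT$) may be unidentified when such assumptions fail.

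Our main result identifies the $\ATT$ without covariate unconfoundedness. We keep the parallel trends assumption of CCPS. We suppose that the untreated control is a Markov jump process whose rates depend in an unknown way on time and on the current state. Treatment can arrive at any stopping time. It may respond to the whole path of the control so far and to the outcome's fixed effect, and its effects on the control and the outcome are unrestricted. Besides the two waves, the researcher sees the treatment date and one spell per unit. In the example, that means the occupation and start date of the lost job for displaced workers, and of the current job for everyone else. Any number of other jobs may have gone unrecorded.

The argument has three steps. First, a spell is recorded only if it lasts until treatment or the second wave. By optional stopping, weighting it by the exponential of its accumulated exit rate undoes this sampling, \emph{whatever the treatment rule is}. Second, the exit rates in these weights are unknown, but every spell that begins must replace one that ends. This accounting identity is a nonlinear Volterra equation running backward from the second wave, and under a rank condition it has exactly one solution. Third, the recovered rates carry each treated unit's control forward from its treatment date.

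The result has costs. It uses more data than CCPS, although we prove that the additional data are needed. It also restricts the dynamics of the control, whereas their two-period result restricts selection, so neither set of assumptions contains the other.

Section \ref{sec:setup} gives the setup and Section \ref{sec:existing} the bias of existing approaches. Section \ref{sec:new} contains the main results. Section \ref{sec:staggered} covers staggered adoption, and Section \ref{sec:estimation} covers estimation. All proofs are in the appendix.

\subsubsection*{Related Literature}

The study of covariates affected by treatment includes Rosenbaum (1984) and Lechner (2008). We take from CCPS the parallel trends assumption and the plan of recovering the untreated covariate first. Renson et al.\ (2023) and Dukes et al.\ (2026) allow treatment to respond to covariates that are recorded before each treatment decision. Ban, Chen and K\'edagni (2026) allow selection on a fixed effect in the mediator, which we do not. Their baseline model requires selection to be independent of the mediator's time-varying shocks, which is the restriction we remove.

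Zhang, Joffe and Small (2011) study treatments that respond to covariates between measurement dates. Within a rank-preserving structural nested model, they give conditions for discrete-time g-estimation to remain valid and propose a correction based on future outcomes. Sun and Crawford (2022) obtain identification from complete trajectories and leave discrete observation to further work. Tankpinou Zoumenou et al.\ (2026) show in a graphical model that a within-interval cycle between treatment and covariates prevents identification. We give conditions under which such a cycle is compatible with point identification, with no model for treatment effects or for selection.

Our tools come from event history analysis. The main assumption is a form of local independence (Schweder 1970), and the use of treatment dates for identification is in the spirit of Abbring and van den Berg (2003). With complete histories, the rates could be estimated as in Aalen and Johansen (1978). With waves alone, the classical approach assumes constant rates and faces aliasing (Singer and Spilerman 1976; Kalbfleisch and Lawless 1985). The idea of learning rates from the time since the last event appears in Allison (1985) and Schmertmann (1999), where the observation date is exogenous. Duffie and Glynn (2004) allow observation times whose intensity depends on the current state of a time-homogeneous process. To our knowledge, the recovery of unrestricted time-varying rates from one spell observed at an arbitrary stopping time is new.

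\section{Setup}\label{sec:setup}

\subsubsection*{Notation}

Waves take place at dates $0$ and $1$. Treatment begins at date $T\in[0,1]\cup\{\infty\}$. Let $D=\one{T\le1}$, $\tau=\min(T,1)$ and $\pi=\P(D=1)>0$. The outcomes $Y_t$ and untreated potential outcomes $Y_t(0)$ are integrable. We have $Y_0=Y_0(0)$, and $Y_1=Y_1(0)$ when $D=0$. Write $\Delta Y=Y_1-Y_0$. The target is
\[
\ATT:=\E[Y_1-Y_1(0)\mid D=1].
\]

The untreated path of the control, $X_s(0)$ for $s\in[0,1]$, is right-continuous and changes only at \emph{moves} $0<t_1<t_2<\cdots$. Each move starts a new spell. A move need not change the value of the control, as when a worker takes a new job in the same occupation. As in CCPS, $Z$ denotes other covariates in the parallel trends assumption, and $W$ denotes further baseline variables that predict the control. The \emph{state} is
\[
\xi_s:=(X_s(0),W,Z).
\]
It takes values in a standard Borel space $\X$, so the control can be discrete, continuous or a vector. Let $\mu$ be the distribution of $\xi_0$.

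The actual path agrees with the untreated path up to and including date $\tau$. After that it is unrestricted, and we never use it. Let $\sigma$ be the date of the last move in $(0,\tau]$, with $\sigma=0$ if there is none.

\begin{assumption}[Sampling]\label{a:sample}
We observe $n$ independent copies of $O=(Y_0,Y_1,\xi_0,D,\tau,\sigma,\xi_\tau)$.
\end{assumption}

For an untreated unit, $\xi_\tau=\xi_1$, and $\sigma$ comes from a question about tenure. For a treated unit, $(\sigma,\xi_\tau)$ describes the spell in progress when treatment began. The next two assumptions are those of CCPS.

\begin{assumption}[Conditional Parallel Trends]\label{a:pt}
$\E[\Delta Y(0)\mid X_1(0),X_0,Z,D]$ does not depend on $D$.
\end{assumption}

\begin{assumption}[Overlap]\label{a:overlap}
$\P(D=0\mid X_1(0),X_0,Z)>0$ almost surely.
\end{assumption}

Let $m_0(\xi_0,\xi_1):=\E[\Delta Y\mid X_1(0),X_0,Z,D=0]$. This function is identified from untreated units, and the two assumptions give
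\begin{equation}\label{eq:att}
\ATT=\E[\Delta Y\mid D=1]-\E[m_0(\xi_0,\xi_1)\mid D=1].
\end{equation}
What is missing is the distribution of $\xi_1$ given $\xi_0$ among the treated.

\section{Existing Approaches to Bad Controls}\label{sec:existing}

CCPS borrow the missing distribution from untreated units with the same $\xi_0$. When $\P(D=0\mid\xi_0)>0$, the estimand in their Theorem 2 is
\[
\theta^{cu}:=\E[\Delta Y\mid D=1]-\E\big[\E[m_0(\xi_0,\xi_1)\mid\xi_0,D=0]\bigm|D=1\big].
\]
Without $W$, this amounts to controlling for the pre-treatment value of the bad control. Subtracting \eqref{eq:att} gives
\[
\theta^{cu}-\ATT=\frac1\pi\,\E\left[\frac{\operatorname{Cov}\big(D,m_0(\xi_0,\xi_1)\mid\xi_0\big)}{\P(D=0\mid\xi_0)}\right].
\]
If moving to a lower-paid occupation raises the risk of displacement, the covariance will typically be negative. Earnings losses from moves that came before displacement are then attributed to it. The confounder is realized after the baseline wave, so a longer list of baseline variables need not help. Proposition \ref{p:needed} below shows that no other function of the wave data can remove this bias in general.

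\section{A New Approach to Bad Controls}\label{sec:new}

We use kernel notation. When $\X$ is finite, kernels are matrices and their products are matrix products. In general, let $\mathcal K$ be the set of signed kernels $H(x,dy)$ on $\X$ such that $\mu|H|\ll\mu$ and
\[
\|H\|:=\operatorname*{ess\,sup}_{x}|H|(x,\X)<\infty .
\]
We identify kernels that agree for $\mu$-almost every $x$. Then $\mathcal K$ is a Banach algebra with identity $I$, and $\diag(f)$ denotes multiplication by $f$. Families indexed by time are jointly measurable.

A \emph{rate family} $J=(J_s)_{0\le s\le1}$ consists of nonnegative kernels in $\mathcal K$ that leave $(W,Z)$ unchanged and have uniformly bounded exit rates $q_s(x):=J_s(x,\X)$. Rate families that agree for almost every $s$ are treated as equal. The condition $\mu J_s\ll\mu$ says that units move to states that are represented at baseline.

\begin{assumption}[Markov Moves without Foresight]\label{a:markov}
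There is a filtration $(\mathcal F_s)$, satisfying the usual conditions, such that (i) the state and the moves are adapted and $T$ is a stopping time, and (ii) moves to $dy$ have $\mathcal F_s$-intensity $J_s(\xi_{s-},dy)$ for some rate family $J$.
\end{assumption}

The information in $\mathcal F_s$ need not be observed. The assumption says that whatever drives treatment does not forecast untreated moves, given the current state. For example, let $Y_t(0)=\alpha+f_t(X_t(0),Z)+\varepsilon_t$, with $(\varepsilon_0,\varepsilon_1)$ independent of $\alpha$, the path and $T$. Let $\alpha$ be arbitrarily related to $\xi_0$ but absent from the rates. Then Assumptions \ref{a:pt} and \ref{a:markov} allow any treatment rule based on $\alpha$, the path so far and independent noise. A policy that starts on a common date and selects on conditions at that date is a special case.

Let $L_s=J_s-\diag(q_s)$. The transition kernel of the untreated state from date $r$ to date $s$ is
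\begin{equation}\label{eq:K}
K_{r,s}=I+\sum_{k\ge1}\int_{r<s_1<\dots<s_k\le s}L_{s_1}\cdots L_{s_k}\,ds_1\cdots ds_k .
\end{equation}
Its counterpart for units that have not yet been treated is
\[
M_s(x,dy):=\P(\tau>s,\ \xi_s\in dy\mid\xi_0=x),\qquad 0\le s<1 .
\]

\begin{assumption}[Rank]\label{a:rank}
There is a family of inverses $M_s^{-1}\in\mathcal K$, $0\le s<1$, with $\|M_s^{-1}\|\le\kappa<\infty$.
\end{assumption}

This condition says that selection does not erase the link between the baseline and current states. It is reasonable even for continuous controls, because units that have not moved put an atom on the diagonal of $M_s$.

\begin{proposition}\label{p:rank}
Let Assumption \ref{a:markov} hold with $q\le B$. Each of the following conditions, for some $\epsilon>0$, implies Assumption \ref{a:rank}:
\begin{enumerate}
\item[(i)] $\P(D=0,\sigma=0\mid\xi_0)\ge\frac12+\epsilon$;
\item[(ii)] $\P(D=1\mid\xi_0)\le(1-\epsilon)e^{-2B}$;
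\item[(iii)] $\P(T>s\mid\text{untreated path})=c_s(\xi_0)\exp\{-\int_0^s\lambda_r(\xi_r)dr\}$ for $s\le1$, with $c\ge\epsilon$ and $\lambda$ bounded.
\end{enumerate}
\end{proposition}

Here and below, the untreated path includes the dates of all moves. Conditions (i) and (ii) leave the form of selection open, and (i) can be checked in the data. Condition (iii) allows mobility and selection of any bounded strength.

\subsection{Identification}

For a trial rate family $J'$ with exit rates $q'$, define the weight
\[
w_s[J']:=\exp\Big\{\int_s^\tau q'_r(\xi_\tau)\,dr\Big\}
\]
and the kernels
\begin{align*}
M_s[J'](x,dy)&:=\E\big[w_s[J']\,\one{\sigma\le s<\tau,\ \xi_\tau\in dy}\bigm|\xi_0=x\big],\\
\Psi_s[J'](x,dy)\,ds&:=\E\big[w_\sigma[J']\,\one{\sigma\in ds,\ \xi_\tau\in dy}\bigm|\xi_0=x\big],\qquad s>0 .
\end{align*}
Both are determined by $J'$ and the distribution of $O$. The first is the implied stock of spells in progress at date $s$. The second is the implied flow of new spells. Requiring the stock to generate the flow gives the \emph{balance equation}
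\begin{equation}\label{eq:balance}
\Psi_s[J']=M_s[J']\,J'_s\qquad\text{for almost every }s .
\end{equation}

\begin{theorem}\label{t:main}
(i) Under Assumptions \ref{a:sample}, \ref{a:markov} and \ref{a:rank}, the true $J$ is the only rate family that solves \eqref{eq:balance}. Moreover, if $B$ bounds the exit rates of $J$ and of another rate family $J'$, then
\begin{equation}\label{eq:stable}
\int_0^1\|J'_s-J_s\|\,ds\le\kappa\exp(2\kappa Be^{B})\int_0^1\big\|\Psi_s[J']-M_s[J']J'_s\big\|\,ds .
\end{equation}
(ii) If Assumptions \ref{a:pt} and \ref{a:overlap} also hold, the $\ATT$ is identified by
\begin{equation}\label{eq:main}
\ATT=\E[\Delta Y\mid D=1]-\E\Big[\int m_0(\xi_0,y)\,K_{\tau,1}(\xi_\tau,dy)\Bigm|D=1\Big],
\end{equation}
where $K$ is computed from that solution by \eqref{eq:K}.
\end{theorem}

The balance equation contains no propensity score or treatment hazard. Its weights at date $s$ depend only on rates at later dates, which is why uniqueness is global and aliasing does not arise. Inequality \eqref{eq:stable} says that the inverse problem is well posed: an approximate solution is close to the truth.

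If every treated unit is treated at date $0$, then $K_{0,1}(\xi_0,\cdot)$ is the distribution of $\xi_1$ given $\xi_0$ and $D=0$, and \eqref{eq:main} reduces to $\theta^{cu}$. Thus the estimand of CCPS corresponds to treatment that follows the baseline interview immediately.

\subsection{What the Result Requires}

We first show that the balance equation captures everything Assumption \ref{a:markov} says about the data. For a bounded function $a_s(x,y)$ and $t\in[\sigma,\tau]$, let
\begin{equation}\label{eq:psi}
\psi_t(J',a):=\one{\sigma>0}\,w_\sigma[J']\,a_\sigma(\xi_0,\xi_\tau)-\int_\sigma^t w_s[J']\int a_s(\xi_0,y)\,J'_s(\xi_\tau,dy)\,ds .
\end{equation}
Equation \eqref{eq:balance} is equivalent to
\begin{equation}\label{eq:moment}
\E[\psi_\tau(J',a)]=0\qquad\text{for every bounded }a .
\end{equation}

\begin{theorem}\label{t:converse}
Consider any distribution of $O$ with integrable outcomes under which $0\le\sigma\le\tau\le1$, $\tau=1$ when $D=0$, and $\xi_\tau=\xi_0$ when $\sigma=0$. It is generated by a process satisfying Assumption \ref{a:markov} with rate family $J$ if and only if $J$ solves \eqref{eq:moment}. If that process satisfies Assumption \ref{a:overlap}, its potential outcomes can be chosen to satisfy Assumption \ref{a:pt}.
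\end{theorem}

Next, neither the extra data nor the rank condition can be dropped.

\begin{proposition}\label{p:needed}
(i) Delete from $O$ any one of the following: the treatment date of treated units, the spell $(\sigma,\xi_\tau)$ of treated units, or the start date $\sigma$ of untreated units. Then Assumptions \ref{a:pt}--\ref{a:rank} do not identify the $\ATT$, even if the post-treatment value of the control is observed. (ii) Assumptions \ref{a:sample}--\ref{a:markov} alone do not identify the $\ATT$.
\end{proposition}

\subsection{Identification without the Spell of Treated Units}

A restriction on selection can replace the spell of treated units. The solution then has a closed form. Let $S_s(x):=\P(T>s\mid\xi_0=x)$ and
\[
F_s(x,dy):=\P(D=0,\ \sigma\le s,\ \xi_1\in dy\mid\xi_0=x),
\]
and let $\dot F_s$ be the density of $F$ in $s$ on $(0,1]$.

\begin{proposition}\label{p:closed}
Let Assumptions \ref{a:pt}--\ref{a:markov} hold, together with condition (iii) of Proposition \ref{p:rank} with $c\equiv1$. Then $F_s$ is invertible and, with $u_s:=F_s^{-1}S_s$,
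\[
J_s(x,dy)=\frac{u_s(y)}{u_s(x)}\,(F_s^{-1}\dot F_s)(x,dy),\qquad
\ATT=\frac1\pi\,\E\Big[\Delta Y-\int m_0(\xi_0,y)K_{0,1}(\xi_0,dy)\Big].
\]
\end{proposition}

The equation $F_su_s=S_s$ uses the baseline state as an instrument for selection, as in d'Haultf{\oe}uille (2010). Here the completeness condition that such arguments need follows from the dynamics.

\begin{remark}[Duration Dependence]
Some dependence on tenure is allowed. If baseline tenure is observed, add to $X$ the coordinate $\min(\text{start date of the current spell},-\delta)$ for some $\delta>0$. Since rates vary freely with time, they can then vary freely with tenure in spells that began before $-\delta$. Spells that begin between the waves must have the same rates as those that began in $[-\delta,0]$.
\end{remark}

\section{Staggered Treatment Adoption}\label{sec:staggered}

Now let waves take place at $0,1,\dots,\bar t$, and let $T\in(0,\bar t]\cup\{\infty\}$. A unit's group is $G=\lceil T\rceil$. In each period, the data in Assumption \ref{a:sample} are recorded for units that are untreated when the period starts. Write $\mathbf X(0)=(X_0(0),\dots,X_{\bar t}(0))$. Following Callaway and Sant'Anna (2021), we target $\ATT(g,t):=\E[Y_t-Y_t(0)\mid G=g]$.

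\begin{assumption}[Multiple Periods]\label{a:mp}
(i) $Y_t=Y_t(0)$ for $t<G$, and $\E[Y_t(0)-Y_{t-1}(0)\mid\mathbf X(0),Z,G]$ does not depend on $G$ for any $t$. (ii) $\P(G=\infty\mid\xi_0,\dots,\xi_{\bar t})>0$. (iii) Assumption \ref{a:markov} holds on $[0,\bar t]$. In each period $k$, its support condition and Assumption \ref{a:rank} are imposed on the population with $T>k-1$, taking $\xi_{k-1}$ as the baseline state.
\end{assumption}

Let $m_{g,t}(\xi_0,\dots,\xi_{\bar t}):=\E[Y_t-Y_{g-1}\mid\mathbf X(0),Z,G=\infty]$.

\begin{theorem}\label{t:mp}
Under Assumption \ref{a:mp}, for $t\ge g$ and $\P(G=g)>0$, $\ATT(g,t)$ is identified and equals
\[
\E\Big[Y_t-Y_{g-1}-\int m_{g,t}(\xi_0,\dots,\xi_{g-1},x_g,\dots,x_{\bar t})\,K_{T,g}(\xi_T,dx_g)\prod_{k=g+1}^{\bar t}K_{k-1,k}(x_{k-1},dx_k)\Bigm|G=g\Big].
\]
\end{theorem}

Assumption MP-5 of CCPS implies that $G$ is independent of $\mathbf X(0)$ given the first wave of the control and $(W,Z)$. Theorem \ref{t:mp} lets adoption respond to every earlier movement in the control, recorded or not.

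\begin{remark}[Pre-Testing]
When adoption responds to past moves, groups will generally differ in their pre-treatment covariate transitions. Such differences are not evidence against our assumptions. A valid test uses \eqref{eq:moment} with functions $a$ that also depend on the state at earlier waves. The proof of Lemma \ref{l:stop} applies to these functions without change.
\end{remark}

\section{Estimation and Inference}\label{sec:estimation}

We return to two waves. Let $v_s(x,z):=\int m_0(x,y)K_{s,1}(z,dy)$, so that \eqref{eq:main} reads $\ATT=\E[\Delta Y-v_\tau(\xi_0,\xi_\tau)\mid D=1]$.

\subsection{Imputation Estimator}

Suppose that $\X$ is finite and equals the support of $\mu$, and that a bound $B$ on exit rates is known. Let $a^{txy}_s(x',y')=\one{s>t,\,x'=x,\,y'=y}$. Choose $\widehat J$ to minimize
\[
\sup_{t,x,y}\Big|\frac1n\sum_{i=1}^n\psi_{\tau,i}(J',a^{txy})\Big|
\]
over rate families with $q'\le B$ that are constant on each of $n$ equal subintervals. Estimate $m_0$ by cell means, using zero in empty cells. Let $\widehat v$ be the resulting estimate of $v$, and let $\widehat{\ATT}_{imp}$ be the average of $\Delta Y-\widehat v_\tau(\xi_0,\xi_\tau)$ over treated units.

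\begin{proposition}\label{p:imp}
If $\X$ is finite, $\E[\Delta Y^2]<\infty$ and Assumptions \ref{a:sample}--\ref{a:rank} hold, then $\widehat{\ATT}_{imp}-\ATT=O_p(n^{-1/2})$.
\end{proposition}

The parametric rate is therefore attainable with no smoothness in either the rates or the treatment rule.

\subsection{Neyman Orthogonal Estimator}

For inference, and for general $\X$, we use an orthogonal score. Let $\Pi$ be the kernel that keeps $(W,Z)$ and redraws the control from the distribution of $X_0$ given $(W,Z)$.

\begin{assumption}[Regularity]\label{a:reg}
For some $B<\infty$ and $\epsilon>0$: (i) $J_s(x,dy)=j_s(x,y)\Pi(x,dy)$ with $j\le B$; (ii) $\P(D=0\mid\text{untreated path})\ge\epsilon$; and (iii) $\E[\Delta Y^2\mid\xi_0,D,\tau,\sigma,\xi_\tau]\le B$.
\end{assumption}

Let $\omega_0(\xi_0,\xi_1)$ be the odds of treatment given $(X_1(0),X_0,Z)$. We fix bounded versions of $m_0$ and $\omega_0$. The adjoint $H^*$ of a kernel is defined by $\mu(dx)H(x,dz)=\mu(dz)H^*(z,dx)$. Put $R_s:=K_{0,s}-M_s$ and
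\begin{align*}
\phi_s(z,y)&:=\int\{v_s(x,y)-v_s(x,z)\}\,R_s^*(z,dx),\\
\Gamma_s[a](z)\,\mu(dz)&:=\E\big[\psi_s(J,a)\,\one{\sigma\le s<\tau,\ \xi_\tau\in dz}\big].
\end{align*}
The function $\phi_s(z,y)$ is the effect on the imputed trend of raising the rate from $z$ to $y$ at date $s$. The function $\Gamma$ is the effect of that change on the moment \eqref{eq:moment} through the weights. Let $a^0$ solve the linear equation
\begin{equation}\label{eq:riesz}
\int a^0_s(x,y)\,M_s^*(z,dx)-\Gamma_s[a^0](z)=\phi_s(z,y),
\end{equation}
which runs forward in time. By Theorem \ref{t:main}, all of these objects are identified. With $\eta=(j,a^0,m_0,\omega_0)$, define
\[
\varphi(O;\eta):=D\{\Delta Y-v_\tau(\xi_0,\xi_\tau)\}-\psi_\tau(J,a^0)-(1-D)\,\omega_0(\xi_0,\xi_\tau)\{\Delta Y-m_0(\xi_0,\xi_\tau)\}.
\]
We cross-fit as in Chernozhukov et al.\ (2018).

\begin{center}
\fbox{\begin{minipage}{.92\textwidth}\small
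\textbf{Algorithm 1: Orthogonal Estimator of the $\ATT$}
\begin{enumerate}
\item Split the sample into a fixed number (at least two) of folds of nearly equal size.
\item For each fold, estimate $\eta$ on the other folds. Compute $\widehat\varphi_i=\varphi(O_i;\widehat\eta)$ on the fold, with $\widehat v$ and the weights obtained from $(\widehat j,\widehat m_0)$.
\item With $\widehat\pi=n^{-1}\sum_iD_i$, report $\widehat{\ATT}=(n\widehat\pi)^{-1}\sum_i\widehat\varphi_i$ and $\widehat V=(n\widehat\pi^2)^{-1}\sum_i(\widehat\varphi_i-D_i\widehat{\ATT})^2$.
\end{enumerate}
\end{minipage}}
\end{center}

Write $\tilde j,\tilde a,\tilde m,\tilde\omega$ for the four estimation errors. Let $\nu(dx,dy)=\mu(dx)\Pi(x,dy)$ and $\bar\nu(dx,dy)=\mu(dx)(I+\Pi)(x,dy)$. The norm $\|\cdot\|_2$ is that of $L^2(ds\otimes\nu)$ for $\tilde j$ and $\tilde a$, and that of $L^2(\bar\nu)$ for $\tilde m$ and $\tilde\omega$.

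\begin{assumption}[Nuisance Rates]\label{a:rates}
The nuisance estimates are uniformly bounded, $\widehat j\ge0$, and $\widehat m_0$ and $\widehat\omega_0$ do not depend on $W$. Each error has norm $o_p(1)$, and
\[
r_n:=\|\tilde j\|_2\big(\|\tilde j\|_2+\|\tilde a\|_2+\|\tilde m\|_2\big)+\|\tilde m\|_2\|\tilde\omega\|_2=o_p(n^{-1/2}).
\]
\end{assumption}

This is a high-level condition. The rate requirement holds if every error is $o_p(n^{-1/4})$.

\begin{theorem}\label{t:dml}
Under Assumptions \ref{a:sample}--\ref{a:rank} and \ref{a:reg}, equation \eqref{eq:riesz} has a unique bounded solution. Let $\chi(O):=\{\varphi(O;\eta)-D\cdot\ATT\}/\pi$ and $V:=\E[\chi^2]$.
\begin{enumerate}
\item[(i)] If Assumption \ref{a:rates} holds, then $\widehat V\xrightarrow{p}V$ and
\[
\sqrt n\,(\widehat{\ATT}-\ATT)=\frac1{\sqrt n}\sum_{i=1}^n\chi(O_i)+o_p(1)\xrightarrow{d}\mathcal N(0,V).
\]
\item[(ii)] If $j$ is bounded away from zero, then $\chi$ is the efficient influence function and $V$ is the semiparametric efficiency bound in the model given by Assumptions \ref{a:sample}--\ref{a:rank}.
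\end{enumerate}
\end{theorem}

\section{Conclusion}

A control that both drives and responds to treatment within a period can still be used in difference-in-differences. The treatment date and one spell per unit identify its untreated dynamics under any treatment rule without foresight, subject to a rank condition. The $\ATT$ can then be estimated efficiently. Our results do not cover unobserved heterogeneity in mobility, controls that change continuously, or dates reported with error.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Aalen, O. and S. Johansen (1978). An empirical transition matrix for non-homogeneous Markov chains based on censored observations. \emph{Scandinavian Journal of Statistics} 5.
\item Abbring, J. and G. van den Berg (2003). The nonparametric identification of treatment effects in duration models. \emph{Econometrica} 71.
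\item Allison, P. (1985). Survival analysis of backward recurrence times. \emph{Journal of the American Statistical Association} 80.
\item Ban, K., Z. Chen and D. K\'edagni (2026). Difference-in-differences models in the presence of time-varying mediators and lagged outcomes. arXiv:2608.18375.
\item Br\'emaud, P. (1981). \emph{Point Processes and Queues}. Springer.
\item Caetano, C., B. Callaway, S. Payne and H. Sant'Anna (2026). Difference-in-differences with ``bad controls''. arXiv:2608.03881.
\item Callaway, B. and P. Sant'Anna (2021). Difference-in-differences with multiple time periods. \emph{Journal of Econometrics} 225.
\item Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey and J. Robins (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econometrics Journal} 21.
\item d'Haultf{\oe}uille, X. (2010). A new instrumental method for dealing with endogenous selection. \emph{Journal of Econometrics} 154.
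\item Duffie, D. and P. Glynn (2004). Estimation of continuous-time Markov processes sampled at random time intervals. \emph{Econometrica} 72.
\item Dukes, O., Z. Shahn, J. Robins and A. Rotnitzky (2026). Difference-in-differences for heterogeneous effects of general treatment strategies accounting for time-varying covariates. arXiv:2610.22113.
\item Gill, R. and S. Johansen (1990). A survey of product-integration with a view toward application in survival analysis. \emph{Annals of Statistics} 18.
\item Kalbfleisch, J. and J. Lawless (1985). The analysis of panel data under a Markov assumption. \emph{Journal of the American Statistical Association} 80.
\item Lechner, M. (2008). A note on endogenous control variables in causal studies. \emph{Statistics \& Probability Letters} 78.
\item Renson, A., M. Hudgens, A. Keil, P. Zivich and A. Aiello (2023). Identifying and estimating effects of sustained interventions under parallel trends assumptions. \emph{Biometrics} 79.
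\item Rosenbaum, P. (1984). The consequences of adjustment for a concomitant variable that has been affected by the treatment. \emph{Journal of the Royal Statistical Society A} 147.
\item Schmertmann, C. (1999). Estimating multistate transition hazards from last-move data. \emph{Journal of the American Statistical Association} 94.
\item Schweder, T. (1970). Composable Markov processes. \emph{Journal of Applied Probability} 7.
\item Singer, B. and S. Spilerman (1976). The representation of social processes by Markov models. \emph{American Journal of Sociology} 82.
\item Sun, J. and F. Crawford (2022). Causal identification for continuous-time stochastic processes. arXiv:2211.15934.
\item Tankpinou Zoumenou, H., et al.\ (2026). Partitioning time in target trial emulation. arXiv:2609.34576.
\item van der Vaart, A. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\item Zhang, M., M. Joffe and D. Small (2011). Causal inference for continuous-time processes when covariates are observed only at discrete times. \emph{Annals of Statistics} 39.
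\end{list}}

\appendix
\numberwithin{equation}{section}

\section{Identification Proofs}

We begin with four facts. The first three are standard (Br\'emaud 1981; Gill and Johansen 1990).

\emph{Compensation.} By the definition of an intensity, every bounded predictable $U_s(y)$ satisfies
\begin{equation}\label{eq:comp}
\E\sum_{k:\,t_k\le1}U_{t_k}(\xi_{t_k})=\E\int_0^1\!\!\int U_s(y)\,J_s(\xi_{s-},dy)\,ds .
\end{equation}

\emph{Markov property.} For bounded $f$, the process $r\mapsto K_{r,s}f(\xi_r)$ is a bounded martingale, by \eqref{eq:comp} and $\partial_rK_{r,s}=-L_rK_{r,s}$. Hence, on $\{\tau\le s\}$, the distribution of $\xi_s$ given $\mathcal F_\tau$ is $K_{\tau,s}(\xi_\tau,\cdot)$.

\emph{Inverses.} Replace $L$ in \eqref{eq:K} by any bounded family $A$ in $\mathcal K$. The resulting series is invertible. Its inverse is the series with the factors in reverse order and signs $(-1)^k$, which has norm at most $\exp\int\|A_s\|ds$.

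\emph{Null sets.} Let $\mu(N_0)=0$, and put $N_{k+1}=N_k\cup\{x:\int_0^1J_s(x,N_k)ds>0\}$. Each $N_k$ is null because $\mu J_s\ll\mu$. A process started outside $\bigcup_kN_k$ almost surely never enters it. In particular, the distribution of $\xi_\tau$ is absolutely continuous with respect to $\mu$. Also, two versions of the same rate family give the same $K_{\tau,1}(\xi_\tau,\cdot)$ almost surely.

\begin{lemma}\label{l:stop}
Under Assumption \ref{a:markov}, $M_s[J]=M_s$ for all $s<1$, and $\Psi_s[J]=M_sJ_s$ for almost every $s$.
\end{lemma}

\begin{proof}
Let $N_t$ count moves, and let $\rho\le1$ be a stopping time. Set $U_t=1$ for $t\le\rho$, and
\[
U_t=\one{N_t=N_\rho}\exp\Big\{\int_\rho^tq_r(\xi_r)\,dr\Big\}\qquad\text{for }t>\rho .
\]
After $\rho$ we have $dU_t=-U_{t-}\{dN_t-q_t(\xi_{t-})dt\}$, so $U$ is a bounded martingale. Optional stopping gives $\E[U_{\tau\vee\rho}\mid\mathcal F_\rho]=1$.

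First take $\rho=s$. On $\{\tau>s\}$ we have $U_\tau=\one{\sigma\le s}w_s[J]$, and $\xi_s=\xi_\tau$ whenever this is nonzero. Multiplying by the $\mathcal F_s$-measurable variable $\one{\tau>s}f(\xi_0,\xi_s)$, for bounded $f$, and taking expectations proves the first claim.

Next take $\rho=t_k\wedge1$ and multiply by the $\mathcal F_\rho$-measurable variable $\one{t_k\le\tau}a_{t_k}(\xi_0,\xi_{t_k})$. Sum over $k$. Among the moves in $(0,\tau]$, only the last has $U_\tau\ne0$. Therefore
\begin{align*}
\E\big[\one{\sigma>0}w_\sigma[J]\,a_\sigma(\xi_0,\xi_\tau)\big]&=\E\sum_k\one{t_k\le\tau}\,a_{t_k}(\xi_0,\xi_{t_k})\\
&=\int_0^1\!\!\iint a_s(x,y)\,(M_sJ_s)(x,dy)\,\mu(dx)\,ds,
\end{align*}
where the last equality uses \eqref{eq:comp} and the predictability of $\one{s\le\tau}$. This is the second claim. Since $w_\sigma[J]\ge1$, it also shows that the density $\Psi_s[J']$ exists for every rate family $J'$.
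\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:main}}]
Lemma \ref{l:stop} shows that $J$ solves \eqref{eq:balance}. Let $H_s=J'_s-J_s$, $\mathcal R_s=\Psi_s[J']-M_s[J']J'_s$ and $\ell(s)=\int_s^1\|H_r\|dr$. Because the distribution of $\xi_\tau$ is dominated by $\mu$, almost surely
\[
\big|\log(w_s[J']/w_s[J])\big|\le\min\{B,\ell(s)\}\qquad\text{for all }s\le\tau .
\]
Thus $|w_s[J']-w_s[J]|\le e^B\ell(s)\,w_s[J]$. By Lemma \ref{l:stop}, $\|M_s[J]\|\le1$ and $\|\Psi_s[J]\|\le B$, so
\begin{equation}\label{eq:lip}
\|M_s[J']-M_s\|\le e^B\ell(s),\qquad\|\Psi_s[J']-\Psi_s[J]\|\le Be^B\ell(s).
\end{equation}
Using $\Psi_s[J]=M_sJ_s$ again,
\begin{equation}\label{eq:identity}
M_sH_s=(M_s-M_s[J'])J'_s+(\Psi_s[J']-\Psi_s[J])-\mathcal R_s .
\end{equation}
Multiplying by $M_s^{-1}$ gives $\|H_s\|\le2\kappa Be^B\ell(s)+\kappa\|\mathcal R_s\|$. Integrating,
\[
\ell(t)\le\kappa\int_0^1\|\mathcal R_s\|\,ds+2\kappa Be^B\int_t^1\ell(s)\,ds .
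\]
Gronwall's inequality, applied backward from $t=1$, gives \eqref{eq:stable}. Uniqueness is the case $\mathcal R=0$.

For part (ii), $D$ and $\xi_0$ are $\mathcal F_\tau$-measurable. The Markov property therefore turns \eqref{eq:att} into \eqref{eq:main}. Part (i) determines $K_{\tau,1}(\xi_\tau,\cdot)$ almost surely. Assumption \ref{a:overlap} ensures that the untreated units determine $m_0(\xi_0,\xi_1)$ almost surely among the treated.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:rank}}]
Under (i), $M_s(x,\cdot)$ has total mass at most one and an atom of size at least $\frac12+\epsilon$ at $x$. Hence $\|I-M_s\|\le1-2\epsilon$, and the Neumann series for $M_s^{-1}$ converges uniformly in $s$.

Under (ii), let $\Phi(x;dr,dz)=\P(D=1,\tau\in dr,\xi_\tau\in dz\mid\xi_0=x)$. The Markov property gives
\[
M_s=K_{0,s}-\int_{[0,s]}\Phi(dr)K_{r,s}=\Big(I-\int_{[0,s]}\Phi(dr)K_{0,r}^{-1}\Big)K_{0,s}.
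\]
Since $\|L_r\|\le2B$, the last integral has norm at most $1-\epsilon$. Both factors thus have uniformly bounded inverses.

Under (iii), the Feynman--Kac formula shows that $M_s$ is $\diag(c_s)$ times the series \eqref{eq:K} on $[0,s]$, with $L_r-\diag(\lambda_r)$ in place of $L_r$. Both factors again have uniformly bounded inverses.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:converse}}]
Necessity is Lemma \ref{l:stop}. For sufficiency, let $P$ be the given distribution, let $J$ solve \eqref{eq:moment}, and write $w=w[J]$. Since $\int_\sigma^\tau w_sq_s(\xi_\tau)ds=w_\sigma-1$, the choice $a_s(x,y)=f(x)$ gives
\[
\psi_\tau(J,a)=f(\xi_0)\big(1-\one{\sigma=0}w_0\big).
\]
Hence $\E[\one{\sigma=0}w_0\mid\xi_0]=1$. Under the measure $dQ=w_\sigma\,dP$, the marginal of $(\xi_0,\sigma,\xi_\tau)$ is therefore
\begin{equation}\label{eq:starts}
\mu(dx)\big\{\delta_0(dr)\delta_x(dy)+\Psi_r(x,dy)\,dr\big\},\qquad\Psi_r:=M_r[J]J_r .
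\end{equation}
Let $\rho(\cdot\mid x,r,y)$ be the conditional distribution of $(\tau,D)$ under $Q$, in a version that always has $\tau\ge r$, and $\tau=1$ when $D=0$. Put
\[
k(r,s,y)=\exp\Big\{-\int_r^sq_u(y)\,du\Big\},\qquad\beta_s(x,r,y)=k(r,s,y)\,\rho(\tau>s\mid x,r,y).
\]
Because $w_s=w_\sigma k(\sigma,s,\xi_\tau)$ for $s\ge\sigma$, the family $A_s=M_s[J]$ solves
\begin{equation}\label{eq:forward}
A_s(x,dy)=\beta_s(x,0,x)\,\delta_x(dy)+\int_0^s\beta_s(x,r,y)\,(A_rJ_r)(x,dy)\,dr .
\end{equation}

Now construct a process. Draw $\xi_0=x$ from $\mu$ and run the Markov process with rates $J$. Whenever a spell starts, at date $r\ge0$ in state $y$, draw a proposal for $(\tau,D)$ from $\rho(\cdot\mid x,r,y)$. Accept the first proposal whose spell has no move up to and including the proposed date. The final spell always qualifies, so some proposal is accepted. Set $T=\tau$ if $D=1$, and $T=\infty$ otherwise. The proposals can be generated from independent uniform variables placed in $\mathcal F_0$. Then $T$ is a stopping time and Assumption \ref{a:markov} holds.

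Let $\widetilde M_s$ be the kernel $M_s$ of this process. By \eqref{eq:comp}, units that have not stopped start new spells at rate $\widetilde M_rJ_r$. Such a spell is still running at $s$, with the unit not stopped, with probability $\beta_s(x,r,y)$. So $\widetilde M$ also solves \eqref{eq:forward}, and Gronwall's inequality gives $\widetilde M_s=M_s[J]$. Spell starts before stopping thus have mean measure \eqref{eq:starts}. A spell is the recorded one exactly when it survives to its proposed date. The recorded variables therefore have distribution $k(\sigma,\tau,\xi_\tau)\,dQ=dP$.

Finally, draw $(Y_0,Y_1)$ from its conditional distribution under $P$ given the recorded variables. For treated units set $Y_1(0)=Y_0+m_0(\xi_0,\xi_1)$. Assumption \ref{a:pt} then holds.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:needed}}]
Let $\X=\{0,1\}$, $\P(\xi_0=1)=\frac14$ and $Y_t(0)=\xi_t$. Treated units have $Y_1=Y_0$ and a post-treatment control equal to zero. Assumption \ref{a:pt} holds, and $\ATT=-\E[\xi_1-\xi_0\mid D=1]$. Unless stated otherwise, moves occur at a rate that does not depend on the state and redraw the state uniformly. Say that moves have \emph{pattern} $(p,A)$ if, with probability $p$, there is a last move and its date is uniform on the interval $A$, and otherwise there is no move. If $C$ is the implied distribution function of that date, with $C(0)=1-p$, the rate $C'/C$ produces the pattern.

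(i) Consider four processes.
\begin{center}
\begin{tabular}{clclc}
\hline
&Pattern&Treatment date&Who is treated&$\ATT$\\ \hline
1&$(1/4,\,(1/3,2/3))$&$3/4$&non-movers, with probability $2/3$&$0$\\
2&$(1/2,\,(1/3,2/3))$&$1/4$&anyone, with probability $1/2$&$-1/8$\\
3&$(1/2,\,(1/3,2/3))$&$3/4$&anyone, with probability $1/2$&$-1/8$\\
4&$(1/2,\,(3/4,1))$&$3/4$&anyone, with probability $1/2$&$-1/8$\\ \hline
\end{tabular}
\end{center}
Each satisfies Assumptions \ref{a:overlap} and \ref{a:markov}. In each, $M_s$ is $b_sI$ plus a nonnegative multiple of the uniform kernel, with $b_s\ge\frac14$, so Assumption \ref{a:rank} holds. In each, given $\xi_0$, half of the units are treated, a quarter are untreated movers and a quarter are untreated non-movers. The data from process 1 differ from those of process 2 only in the treatment date. They differ from process 3 only in the spell of treated units, and from process 4 only in the start date for untreated units. Note that $\theta^{cu}=-1/8$ in all four.

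(ii) Let moves before date $\frac12$ have pattern $(1/2,(0,1/3))$. At date $\frac12$, treat units with $\xi_{1/2}=\xi_0$ with probability $\frac23$. Among untreated units, $\xi_{1/2}$ is then uniform given $\xi_0$. After date $\frac12$, moves occur at rate one. In one process they leave the state unchanged, and in another they redraw it. In both, an untreated unit with $\sigma>\frac12$ has $\xi_1$ uniform given $(\xi_0,\sigma)$, and the other observations are the same. Both processes satisfy Assumptions \ref{a:sample}--\ref{a:markov}, and their values of the $\ATT$ are $0$ and $-(1-e^{-1/2})/4$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:closed}}]
Let $\bar u_s(y)=\exp\int_s^1\{q_r(y)+\lambda_r(y)\}dr$. A unit that is untreated and in state $y$ at date $s$ reaches date $1$ with no move and no treatment with probability $1/\bar u_s(y)$, whatever its earlier path. Hence
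\[
F_s=M_s\diag(1/\bar u_s),\qquad\dot F_s=M_sJ_s\diag(1/\bar u_s),
\]
where the second equality also uses \eqref{eq:comp}. By Proposition \ref{p:rank}, $F_s$ is invertible. Since $F_s\bar u_s=M_s1=S_s$, we have $u_s=\bar u_s$, and the formula for $J$ follows. The formula for the $\ATT$ follows from \eqref{eq:att} and $\E[(1-D)\{\Delta Y-m_0(\xi_0,\xi_1)\}]=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:mp}}]
Conditioning on $\{T>k-1\}\in\mathcal F_{k-1}$ does not change the intensity after $k-1$. Theorem \ref{t:main}(i) thus identifies the rates in period $k$, up to null sets of the distribution $\mu_k$ of $\xi_{k-1}$ given $T>k-1$. This identifies $K_{T,g}(\xi_T,\cdot)$ on $\{G=g\}$. By Assumption \ref{a:mp}(ii), the unconditional distribution of $\xi_{k-1}$ is dominated by $\mu_k$, so $K_{k-1,k}(\xi_{k-1},\cdot)$ is identified almost surely in every group. The same assumption identifies $m_{g,t}$ almost surely in every group. Summing Assumption \ref{a:mp}(i) over periods gives
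\[
\E[Y_t(0)-Y_{g-1}(0)\mid G=g]=\E[m_{g,t}(\xi_0,\dots,\xi_{\bar t})\mid G=g].
\]
The Markov property at $T$ and at the later waves gives the stated expression.
\end{proof}

\section{Estimation Proofs}

Throughout, $C$ is a finite constant that does not depend on $n$. We use Duhamel's identity
\begin{equation}\label{eq:duhamel}
\widehat K_{t,1}-K_{t,1}=\int_t^1K_{t,s}(\widehat L_s-L_s)\widehat K_{s,1}\,ds,
\end{equation}
which follows by differentiating $K_{t,s}\widehat K_{s,1}$ in $s$.

\begin{proof}[\textbf{Proof of Proposition \ref{p:imp}}]
Fix the value $z$ of $\xi_\tau$. Let $e(u)=\exp\int_0^uq'_r(z)dr$ and $f(u)=\int_0^uJ'_r(z,y)/e(r)\,dr$. Then
\[
\psi_\tau(J',a^{txy})=\one{\xi_0=x}\,e(\tau)\Big\{\frac{\one{\sigma>t,\,z=y}}{e(\sigma)}-f(\tau\vee t)+f(\sigma\vee t)\Big\}.
\]
This is a finite sum of products of uniformly bounded monotone functions of $\sigma$ or $\tau$. The class indexed by $(t,x,y)$ and all $J'$ with $q'\le B$ is therefore Donsker (van der Vaart 1998, Examples 19.11 and 19.20). So sample and population moments differ by $O_p(n^{-1/2})$, uniformly over the class.

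Averaging $J$ over each subinterval changes $e$ by $O(1/n)$ and, after integration by parts, changes $f$ by $O(1/n)$. The minimized criterion is thus $O_p(n^{-1/2})$. In the notation of the proof of Theorem \ref{t:main}, with $J'=\widehat J$, it follows that
\[
\varrho_n:=\sup_t\Big\|\int_t^1\mathcal R_s\,ds\Big\|=O_p(n^{-1/2}).
\]

Let $\bar\ell(t)=\sup_{u\ge t}\|\int_u^1H_sds\|$. The bounds \eqref{eq:lip} hold with $2\bar\ell$ in place of $\ell$, because the weights depend on $H$ only through its integrals over intervals. Each entry of $M_s$ has variation at most $B+1$, since $\one{\tau>s,\xi_s=y}$ changes only at moves and at $\tau$. By Assumption \ref{a:rank}, $M_s^{-1}$ also has bounded variation. Integration by parts gives $\|\int_t^1M_s^{-1}\mathcal R_sds\|\le C\varrho_n$. Equation \eqref{eq:identity} now yields $\bar\ell(t)\le C\varrho_n+C\int_t^1\bar\ell(s)ds$, so $\bar\ell(0)=O_p(n^{-1/2})$.

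The outer factors in \eqref{eq:duhamel} are Lipschitz in $s$. A further integration by parts gives $\sup_t\|\widehat K_{t,1}-K_{t,1}\|\le C\bar\ell(0)$. Define $m_0=0$ on cells of probability zero, so that $\widehat m_0-m_0=O_p(n^{-1/2})$ in every cell. Then $\sup|\widehat v-v|=O_p(n^{-1/2})$, and the central limit theorem for $D\{\Delta Y-v_\tau(\xi_0,\xi_\tau)-\ATT\}$ finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:dml}}]
Enlarge $B$ so that it also bounds $\widehat j$. Write $w=w[J]$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(ds\otimes\nu)$.

\medskip\noindent\emph{Step 1: Domination.} Call a kernel \emph{dominated} if $|H|\le C(I+\Pi)$. Since $\Pi^2=\Pi$ and $\nu$ is symmetric, products and adjoints of dominated kernels are dominated. A dominated kernel is bounded on $L^2(\bar\nu)$ when it acts on the second argument, and on $L^\infty(\nu)$ when it acts on the first.

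Expanding in the number of moves and bounding survival probabilities by one gives
\[
K_{r,s},\ \widehat K_{r,s}\le e^{B\Pi}=I+(e^B-1)\Pi .
\]
So $M_s$ and $R_s$ are dominated. By Lemma \ref{l:stop} and $w\ge1$, the distribution of $(\sigma,\xi_0,\xi_\tau)$ on $\{\sigma>0\}$ is at most $B\,ds\otimes\nu$. Hence the distribution of $(\xi_0,\xi_\tau)$ is at most $C\bar\nu$, and that of $\xi_\tau$ is at most $C\mu$.

Separating units that have not moved, $M_s=\diag(b_s)+A_s$ with $b_s\ge\epsilon e^{-B}$ and $0\le A_s\le C\Pi$. The kernel $M_s$ commutes with multiplication by bounded functions of $(W,Z)$. So does $M_s^{-1}$, which therefore leaves $(W,Z)$ unchanged. It follows that $|M_s^{-1}A_s|\le C\kappa\Pi$. Thus
\[
M_s^{-1}=(I-M_s^{-1}A_s)\diag(1/b_s)
\]
is dominated, uniformly in $s$. Its adjoint is a dominated inverse of $M_s^*$.

\medskip\noindent\emph{Step 2: Solution of \eqref{eq:riesz}.} The function $\phi$ is bounded. Definition \eqref{eq:psi} and Step 1 give $\|\Gamma_s[a]\|_\infty\le C\int_0^s\|a_r\|_\infty dr$. The $k$th power of the linear map $a\mapsto(M_s^*)^{-1}\Gamma_s[a]$ therefore has norm at most $C^k/k!$. Its Neumann series converges, so \eqref{eq:riesz} has exactly one bounded solution.

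\medskip\noindent\emph{Step 3: Bias of the score.} Hold the nuisance estimates fixed. Let $h(z)=\int_0^1\!\int|\tilde j_s(z,y)|\Pi(z,dy)ds$, so that $\|h\|_{L^2(\mu)}\le\|\tilde j\|_2$. With kernels acting on the second argument, \eqref{eq:duhamel} gives
\[
\widehat v_t-v_t=K_{t,1}\tilde m+\int_t^1K_{t,s}(\widehat L_s-L_s)\widehat v_s\,ds .
\]
So $\sup_t|\widehat v_t-v_t|\le f:=C(I+\Pi)(|\tilde m|+h)$, and $\|f\|_{L^2(\bar\nu)}\le C(\|\tilde m\|_2+\|\tilde j\|_2)$. Evaluate the display at $(\tau,\xi_0,\xi_\tau)$, multiply by $D$ and use the Markov property:
\begin{align*}
\E[D(\widehat v_\tau-v_\tau)]={}&\E[D\tilde m(\xi_0,\xi_1)]\\
&+\int_0^1\!\!\iiint\tilde j_s(z,y)\{\widehat v_s(x,y)-\widehat v_s(x,z)\}\,\Pi(z,dy)R_s(x,dz)\mu(dx)\,ds .
\end{align*}
Under the measure in the triple integral, the marginal of $(z,y)$ is at most $C\nu$, and those of $(x,y)$ and $(x,z)$ are at most $C\bar\nu$. By Cauchy--Schwarz, replacing $\widehat v$ by $v$ changes the integral by at most $C\|\tilde j\|_2\|f\|_{L^2(\bar\nu)}$. Hence
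\begin{equation}\label{eq:b1}
\E[D(\widehat v_\tau-v_\tau)]=\E[D\tilde m(\xi_0,\xi_1)]+\langle\tilde j,\phi\rangle+O(r_n).
\end{equation}

Next let $\tilde q=\widehat q-q$. We have $w_s[\widehat J]=w_s\{1+\int_s^\tau\tilde q_r(\xi_\tau)dr\}+O(h(\xi_\tau)^2)$. Substituting into \eqref{eq:psi} and exchanging the order of integration,
\begin{align*}
\psi_\tau(\widehat J,a^0)-\psi_\tau(J,a^0)={}&\int_\sigma^\tau\tilde q_r(\xi_\tau)\,\psi_r(J,a^0)\,dr\\
&-\int_\sigma^\tau w_s\int a^0_s(\xi_0,y)\,\tilde j_s(\xi_\tau,y)\,\Pi(\xi_\tau,dy)\,ds+O(h(\xi_\tau)^2).
\end{align*}
The first integral has expectation $\langle\tilde j,\Gamma[a^0]\rangle$. By Lemma \ref{l:stop}, the second has expectation $\langle\tilde j,M^*a^0\rangle$, and $\E[\psi_\tau(J,a^0)]=0$. So \eqref{eq:riesz} gives $\E[\psi_\tau(\widehat J,a^0)]=-\langle\tilde j,\phi\rangle+O(\|\tilde j\|_2^2)$.

We also have $\E[\psi_\tau(J,\tilde a)]=0$, while $|\psi_\tau(\widehat J,\tilde a)-\psi_\tau(J,\tilde a)|$ is at most a constant times
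\[
h(\xi_\tau)\one{\sigma>0}|\tilde a_\sigma(\xi_0,\xi_\tau)|+\int_0^1\!\!\int\big\{h(\xi_\tau)+|\tilde j_s(\xi_\tau,y)|\big\}\,|\tilde a_s(\xi_0,y)|\,\Pi(\xi_\tau,dy)\,ds .
\]
Since $\Pi(\xi_\tau,\cdot)=\Pi(\xi_0,\cdot)$, Step 1 and Cauchy--Schwarz bound its expectation by $C\|\tilde j\|_2\|\tilde a\|_2$. By linearity in $a$,
\begin{equation}\label{eq:b2}
\E[\psi_\tau(\widehat J,\widehat a)]=-\langle\tilde j,\phi\rangle+O(r_n).
\end{equation}

Finally, the definitions of $m_0$ and $\omega_0$ give
\begin{equation}\label{eq:b3}
\E[(1-D)\widehat\omega_0(\Delta Y-\widehat m_0)]=-\E[(1-D)\widehat\omega_0\tilde m]=-\E[D\tilde m(\xi_0,\xi_1)]+O(r_n).
\end{equation}
The first-order terms cancel when \eqref{eq:b1}--\eqref{eq:b3} are added, so
\begin{equation}\label{eq:bias}
\big|\E[\varphi(O;\widehat\eta)]-\pi\,\ATT\big|\le Cr_n .
\end{equation}
The same pointwise bounds, with Step 1 and Assumption \ref{a:reg}(iii), give
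\begin{equation}\label{eq:l2}
\|\varphi(\cdot\,;\widehat\eta)-\varphi(\cdot\,;\eta)\|_{L^2(\P)}\le C\big(\|\tilde j\|_2+\|\tilde a\|_2+\|\tilde m\|_2+\|\tilde\omega\|_2\big).
\end{equation}

\medskip\noindent\emph{Step 4: Part (i).} Condition on the data outside one fold. The fold average of $\widehat\varphi_i-\varphi(O_i;\eta)$ has conditional mean $o_p(n^{-1/2})$ by \eqref{eq:bias} and conditional variance $o_p(n^{-1})$ by \eqref{eq:l2}. It is therefore $o_p(n^{-1/2})$. Summing over folds and using $\widehat\pi\xrightarrow{p}\pi$ gives the expansion, and the central limit theorem gives the limit. By \eqref{eq:l2}, $n^{-1}\sum_i\{\widehat\varphi_i-\varphi(O_i;\eta)\}^2=o_p(1)$, which implies $\widehat V\xrightarrow{p}V$.

\medskip\noindent\emph{Step 5: Part (ii).} Let $\zeta(O)$ be bounded with mean zero, and set $d\P_t=(1+t\zeta)\,d\P$. We show that $\P_t$ belongs to the model for small $|t|$.

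For bounded $j'$ of either sign, let $\mathcal G(j',t)$ be the density, with respect to $ds\otimes\nu$, of the signed measure $a\mapsto\E[(1+t\zeta)\psi_\tau(J',a)]$. By Step 1, $\mathcal G$ maps $L^\infty(ds\otimes\nu)\times\mathbb R$ into $L^\infty(ds\otimes\nu)$. Expanding the exponential weights shows that it is continuously differentiable. It vanishes at $(j,0)$. Its derivative there in the direction $\gamma$ is $-M_s\gamma_s+(\mathcal V\gamma)_s$, where $\mathcal V\gamma$ comes from differentiating the weights and satisfies
\[
\|(\mathcal V\gamma)_s\|_\infty\le C\int_s^1\|\gamma_r\|_\infty\,dr .
\]
The Neumann series argument of Step 2, run backward in time, shows that this derivative is invertible. The implicit function theorem gives $j^t$ with $\mathcal G(j^t,t)=0$ and $\|j^t-j\|_\infty=O(t)$. Since $j$ is bounded away from zero, $j^t\ge0$ for small $|t|$.

By Theorem \ref{t:converse}, $\P_t$ is generated by a process satisfying Assumption \ref{a:markov} with rates $j^t$. By Lemma \ref{l:stop}, its kernel $M_s$ is within $O(t)$ of the original one, uniformly in $s$, so Assumption \ref{a:rank} holds. The distribution of $(\xi_0,\xi_1)$ on $\{D=0\}$ is at least a positive multiple of $\bar\nu$ under $\P$, and hence under $\P_t$. The unconditional distribution of $(\xi_0,\xi_1)$ is at most $C\bar\nu$. So Assumption \ref{a:overlap} holds, and Theorem \ref{t:converse} supplies Assumption \ref{a:pt}.

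Let $m_0^t$, $\pi_t$ and $\ATT_t$ be the values under $\P_t$, and put $\eta^t=(j^t,a^0,m_0^t,\omega_0)$. Assumption \ref{a:reg}(iii) gives $\|m_0^t-m_0\|_\infty=O(t)$. The last two terms of $\varphi(O;\eta^t)$ have mean zero under $\P_t$. Theorem \ref{t:main}, followed by \eqref{eq:bias} and \eqref{eq:l2} with $\eta^t$ in place of $\widehat\eta$, gives
\[
\pi_t\ATT_t=\E[(1+t\zeta)\varphi(O;\eta^t)]=\pi\ATT+t\,\E[\zeta\varphi(O;\eta)]+O(t^2).
\]
Since $\pi_t=\pi+t\,\E[\zeta D]$, the derivative of $\ATT_t$ at zero is $\E[\chi\zeta]$. The scores $\zeta$ are dense among mean-zero square-integrable functions of $O$. Hence $\chi$ is the only gradient and lies in the tangent space. It is the efficient influence function, and $V$ is the bound in the convolution theorem (van der Vaart 1998, Theorem 25.20).
\end{proof}

\end{document}
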